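\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Three-loop multifractal spectrum of self-avoiding walks on percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kinetically weighted self-avoiding walks (SAWs) on the backbone of critical percolation clusters in $d=6-\varepsilon$ dimensions. Two exact properties of these walks on trivalent graphs imply that their moments renormalize multiplicatively at every loop order. We then calculate the whole family of multifractal exponents $\nu^{(q)}$ to order $\varepsilon^3$, one order beyond the result of Janssen and Stenull. At this order the spectrum ceases to be a polynomial in $2^{-q}$. The known three-loop backbone dimension and correlation length exponent are recovered as limits, and resummed values are compared with the simulations of Blavatska and Janke.
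\end{abstract}
\maketitle

A single fractal dimension often fails to describe a process that takes place on a fractal. If the process gives very unequal weights to different parts of the structure, each moment of these weights grows with an exponent of its own, and one speaks of multifractality \cite{Stanley88,Halsey86}. The currents in a percolating resistor network are a standard example \cite{Arcangelis85}.

Self-avoiding walks (SAWs) on a percolation cluster provide a purely geometrical example. At the threshold $p_c$, a walk joining two points a distance $R$ apart has a mean number of steps
\begin{equation}
N\sim R^{1/\nu_{p_c}} .
\end{equation}
It is confined to the backbone, which has fractal dimension $d_B$. It must pass through all singly connected (``red'') bonds, whose dimension is the inverse of the correlation length exponent $\nu_p$ \cite{Coniglio81}. These two dimensions are listed in Table~\ref{dim}. The probabilities of visiting the individual bonds define a family of exponents $\nu^{(q)}$ with $\nu^{(0)}=1/d_B$, $\nu^{(1)}=\nu_{p_c}$ and $\nu^{(\infty)}=\nu_p$.

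\begin{table}[b]
\caption{\label{dim} Published dimensions of the backbone and of the red bonds. The values for $d=2$ are exact ($d_B$ is rounded).}
\begin{tabular}{cll}
\hline\hline
$d$ & $d_B$ & $1/\nu_p$\\ \hline
2 & $1.6433$ \cite{Nolin} & $3/4$ \cite{Nijs79}\\
3 & $1.86(1)$ \cite{Moukarzel98} & $1.1410(15)$ \cite{Wang13}\\
4 & $1.9844(11)$ \cite{Zhang} & $1.4610(12)$ \cite{Tan}\\
5 & $2.0226(27)$ \cite{Zhang} & $1.737(2)$ \cite{Tan}\\
\hline\hline
\end{tabular}
\end{table}

The field theory of this problem goes back to Meir and Harris \cite{Meir89} and was taken to two loops by von Ferber {\it et al.} \cite{Ferber04}. Janssen and Stenull \cite{Janssen07,Janssen12} then distinguished between giving all walks equal weight and weighting them kinetically. At two loops they found that only the kinetic average is renormalizable. With the abbreviations
\[
s=2^{-q},\qquad t=(3/8)^q,\qquad \zeta=\zeta(3),
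\]
their result consists of the first three terms of
\begin{align}
\nu^{(q)}={}&\frac12+\Big(\frac52-3s\Big)\frac{\varepsilon}{42}
+\Big(\frac{589}{21}-\frac{397}{14}s+9s^2\Big)\Big(\frac{\varepsilon}{42}\Big)^2\nonumber\\
&+C_3(q)\Big(\frac{\varepsilon}{42}\Big)^3+O(\varepsilon^4).\label{spectr}
\end{align}
Blavatska and Janke \cite{Blavatska08} measured the exponents in $d=2,3,4$ and found them close to a Pad\'e approximant of the two-loop series. To our knowledge, higher orders have been available only at $q=0$ \cite{Janssen99} and $q=\infty$ \cite{Bonfim81}. It has also not been shown that the kinetic average remains renormalizable beyond two loops.

In this letter we establish renormalizability at all orders and derive, for every $q\ge0$,
\begin{align}
C_3(q)={}&\frac{716519}{1764}-\frac{6408}{7}\zeta
-\Big(\frac{11593}{588}+\frac{2592}{7}\zeta\Big)s\nonumber\\
&+\Big(\frac{8115}{14}+1944\zeta\Big)s^2-162s^3\nonumber\\
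&-144(1+6\zeta)\,t .\label{C3}
\end{align}
We work in renormalized perturbation theory, with the diagram rules of Refs.~\cite{Janssen07,Janssen12} and the published counterterms of $\phi^3$ theory \cite{Fei15,Gracey16}. The new ingredients are combinatorial and are derived in full.

We consider a finite graph in which two terminals $x$ and $y$ are connected. The kinetic walk starts at $x$. A step is admissible if, after it, $y$ can still be reached without revisiting a vertex. The walk chooses uniformly among the admissible steps. Let $w(e)$ be the probability that it uses the bond $e$. The moments, averaged over critical configurations in which $x$ and $y$ are connected, scale as
\begin{equation}
\overline{M^{(q)}}=\overline{\sum_e w(e)^q}\sim |x-y|^{\tau(q)},\qquad \tau(q)=\frac1{\nu^{(q)}} .
\end{equation}
Bonds with $w=0$ are omitted, also at $q=0$. Site weights, as used in Ref.~\cite{Blavatska08}, give the same exponents, because the weight of a site is half the sum of the weights of its bonds.

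Feynman graphs of percolation have no vertices of degree above three, and their terminals are the ends of external legs. On any such graph the kinetic walk has the following two properties.

(i) {\it The walk is reversible.} Remove a SAW $\gamma$ from the graph. What remains falls into connected pieces, a line joining two vertices of $\gamma$ being a piece by itself. Let $a_C\ge1$ be the number of points at which a piece $C$ is attached to $\gamma$. At one of these points, a step into $C$ is admissible if and only if $C$ has another attachment further along $\gamma$. The piece therefore offers exactly $a_C-1$ binary choices, and
\begin{equation}
p(\gamma)=\prod_C 2^{\,1-a_C}. \label{path}
\end{equation}
This expression does not depend on the direction of $\gamma$. For the smart kinetic walk on the full honeycomb lattice, reversibility is known from the mapping to percolation hulls \cite{Weinrib85}. Equation (\ref{path}) requires no planarity.

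(ii) {\it A connected subgraph $K$ with three legs, containing neither terminal, acts exactly as a single vertex.} A SAW can cross $K$ only once. Before it does, $K$ connects its legs as a vertex would. Afterwards the unused leg is a dead end in both graphs. Hence the same steps are admissible outside $K$, and only the exit probabilities have to be compared.

If only one exit leads on to $y$, the walk takes it. If both do, follow the set of exits that can still be reached through unvisited vertices of $K$. This set starts with two elements and ends with one. The two forward lines at a vertex lead to sets of exits that are either equal or disjoint. The set can therefore shrink only at a vertex where one line leads to the first exit alone and the other line to the second alone. The fair choice made there decides the exit. Each exit thus has probability $1/2$, whatever the shape of $K$.

In the same way, a subgraph with two legs acts as a single line. A walk that crosses it does so as the kinetic walk of that subgraph.

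We now recall the diagram rules \cite{Janssen07,Janssen12}. One starts from the $\phi^3$ theory of percolation and writes each propagator as a conducting line minus an insulating one. The conducting lines represent links of the cluster, and their Schwinger parameters represent the lengths of the links. The moment $M^{(q)}$ is generated, to first order in a source $h$, by a mass insertion in a line $e$ with the factor $w(e)^q$. The momentum integrals do not depend on which lines conduct. A two-point graph $\Gamma$ with an insertion in $e$ is thus the ordinary $\phi^3$ integral multiplied by
\begin{equation}
W(\Gamma,e)=\sum_{A\subseteq\Gamma}(-1)^{|\Gamma\setminus A|}\,w_A(e)^q . \label{W}
\end{equation}
Here $A$ is the set of conducting lines, and $w_A(e)$ is the visiting probability on $A$, taken to be zero if $A$ does not join the terminals. Subdividing a line does not change $W$. Any part of the sum in which some line has no influence cancels, since that line occurs with both signs.

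In six dimensions, a subgraph with $E$ legs and $k\le1$ insertions has degree of divergence $6-2E-2k$. Subgraphs with one leg are dead ends and drop out of (\ref{W}). There remain subgraphs $K$ with two or three legs and no insertion, and those with two legs and the insertion. We show that
\begin{equation}
W(\Gamma,e)=
\begin{cases}
P_K\,W(\Gamma/K,e), & e\notin K,\\
W(K,e)\,W(\Gamma/K,e'), & e\in K .
\end{cases}\label{fact}
\end{equation}
Here $\Gamma/K$ has $K$ contracted, and $e'$ is the line that replaces $K$. The factor $P_K$ is the sum of $(-1)^{|K\setminus A|}$ over the subsets $A\subseteq K$ that connect all legs. It is the usual tensor factor of the one-state Potts model.

Let $K$ have three legs, and include a short segment of each leg in it. By (ii), visiting probabilities outside $K$ depend only on which of the three ends are connected through $K$. Let $n(\cdot)$ be the signed number of configurations with a given connection pattern, so that $n(123)=P_K$. The event that ends 1 and 2 are connected does not involve the third segment. Hence $n(123)+n(12|3)=0$, and likewise for the other pairs. All signed numbers add up to zero, so $n(1|2|3)=2P_K$. These are $P_K$ times the numbers $1,-1,2$ of a point vertex. For two legs the numbers are $P_K$ and $-P_K$, as for a line. This proves the first case of (\ref{fact}).

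In the second case, $w_A(e)$ is the probability of crossing $K$ times the probability of using $e$ inside $K$. The walk may cross $K$ in either direction, but by (i) the second factor is the same for both. The sum (\ref{W}) therefore factorizes.

Equation (\ref{fact}) is what the subtraction of subdivergences requires. Every counterterm is either one of pure percolation or a multiple of the original insertion. Thus $h$ renormalizes multiplicatively at all orders, separately for each $q$.

Equation (\ref{fact}) also allows us to use known integrals. A self-energy graph with a mass insertion is a vertex graph with one leg at zero momentum. For arbitrary cubic couplings $g^{ijk}$, the one-particle irreducible part of the $\overline{\rm MS}$ beta function is $\sum_\Gamma c_\Gamma\, g_\Gamma^{ijk}$. Each $c_\Gamma$ is fixed by the subtracted graph alone. These numbers are given through three loops in Eqs.~(2.2), (2.6) and (3.11) of Ref.~\cite{Gracey16}, and are reproduced in Table~\ref{graphs}. In that convention, a graph without full symmetry stands for the sum of three labelings.

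Let $S_\Gamma$ accordingly be the sum of $W$ over the three choices of the leg that becomes the insertion. For the fully symmetric graphs 1a, 2d, 3r and 3t there is only one term. With $u=g^2/(4\pi)^3$ and $L_\Gamma$ the number of loops, the scaling dimension of $h$ is
\begin{equation}
\tau(q)=2-\eta(u_*)-v(u_*),\quad v(u)=\sum_\Gamma c_\Gamma S_\Gamma u^{L_\Gamma}. \label{tau}
\end{equation}
The field anomalous dimension and the fixed point are those of percolation \cite{Bonfim81}:
\begin{align}
\eta&=-\frac u6+\frac{37}{216}u^2-\Big(\frac{29297}{31104}-\frac{5\zeta}{12}\Big)u^3,\label{eta}\\
u_*&=\frac{2\varepsilon}7+\frac{671\varepsilon^2}{3087}
+\Big(\frac{703711}{10890936}-\frac{372\zeta}{2401}\Big)\varepsilon^3 .\label{ustar}
\end{align}

\begin{table*}[t]
\caption{\label{graphs} All vertex graphs up to three loops. Labels and coefficients $c_\Gamma$ are from Ref.~\cite{Gracey16}. The kinetic weights $S_\Gamma$ are derived in the text, with $B=s-1$ and $H=2-3s=-1-3B$.}
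\begin{tabular}{llcc}
\hline\hline
$\Gamma$ & structure & $c_\Gamma$ & $S_\Gamma$\\ \hline
1a & triangle $T$ & $-1$ & $B$\\
2b & $T$ with $T$ at a corner & $-1/4$ & $B(B-4)$\\
2c & $T$ with a bubble & $7/72$ & $-3B$\\
2d & nonplanar graph $N$ & $-1/2$ & $H$\\ \hline
3e & $T$ with 2b at a corner, smallest triangle at the outer leg & $-3/8$ & $B(B^2+8)$\\
3f & the same, other orientation of 2b & $1/4$ & $B(8-2B)$\\
3g & $T$ with $T$ at two corners & $5/16$ & $4B-4B^2$\\
3h, 3i & 2b with a bubble outside the small triangle & $-47/864,\ -47/432$ & $B(4-B)$\\
3j & $T$ with a bridge in one line & $23/288$ & $6B$\\
3k, 3l & $T$ with 2c at a corner & $5/27,\ 11/216$ & $B(4-B)$\\
3m & $T$ with two nested bubbles & $-19/324$ & $3B$\\
3n, 3o & $T$ with two separate bubbles & $11/1728,\ 11/1728$ & $3B$\\
3p & $N$ with a bubble & $11/144$ & $-3H$\\
3q & $N$ with $T$ at an outer vertex & $-1/16$ & $H(B-4)$\\
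3r & $N$ with $T$ at an inner vertex & $\zeta-23/24$ & $-2H$\\
3s & $T$ with $N$ at a corner & $\zeta/2-29/48$ & $B(H+10)$\\
3t & cube minus a vertex & $-1$ & $t-3B^2-1$\\
3u & M\"obius ladder minus a vertex & $1/3-\zeta$ & $2t-6B^2+9B+2$\\
\hline\hline
\end{tabular}
\end{table*}

It remains to find the weights. The building blocks are the bubble (two parallel lines), the triangle $T$, and the nonplanar graph $N$. In $N$, two inner vertices are each joined to three outer vertices, which carry the legs. Their factors $P$ are $1-2=-1$, $1-3=-2$ and $5$, respectively. From now on $x$ and $y$ denote the vertices that carry the external legs.

A line of the bubble has $w=1/2$ if the other line conducts and $w=1$ if it does not. Its weight is therefore
\[
B=s-1 .
\]
Next take the bridge, with sides $xa,xb,ay,by$ and rung $ab$. It is a bubble with a triangle at either end, so $P=2$, and by (\ref{fact}) each side has weight $-2B$. The rung has $w=1/2$ in the full bridge and in the four graphs that lack one side. It has $w=1$ in the two zigzag paths. Its weight is
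\[
H=s-4s+2=2-3s .
\]

These values and Eq.~(\ref{fact}) give all entries of Table~\ref{graphs} except the last two. For example, suppose a three-leg graph $V$ sits at a corner of $T$. An insertion at the leg of that corner turns $V$ into a two-leg subgraph of some weight $W_V$ and gives $BW_V$. Each of the other two legs gives $P_VB$. The pairs $(W_V,P_V)$ for 2b, 3e, 3f, 3k/3l and 3s are $(B,-2)$, $(B^2,4)$, $(-2B,4)$, $(-B,2)$ and $(H,5)$.

For 3t and 3u we need an insertion in a side $e$ of a triangle that replaces a vertex $a$ of a smaller graph. Let $\ell_1,\ell_2$ be the legs at the two ends of $e$. Let $W(a)$ be the sum (\ref{W}) for the smaller graph, formed with the probability of visiting $a$. There are three cases:
\begin{itemize}
\item If both other sides conduct, a walk that crosses the triangle uses $e$ with probability $1/2$, whichever exits are available.
\item If one of them is missing, $e$ becomes part of $\ell_1$ or $\ell_2$.
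\item If both are missing, the third leg has no influence and the sum cancels.
\end{itemize}
Hence
\begin{equation}
W(e)=s\,W(a)-W(\ell_1)-W(\ell_2). \label{tri}
\end{equation}
The inner vertex $a$ of the full bridge is visited with probability $3/4$. In the five graphs with one line missing, the probabilities are $\frac12,\frac12,\frac12,1,1$. The only other contributions come from five subgraphs with three lines and one with two lines, in which $a$ is visited with certainty. Thus
\begin{equation}
W(a)=(3/4)^q-3s+2 . \label{Wa}
\end{equation}

An insertion at any leg of 3t produces a bridge with a triangle at $a$, in which $\ell_1,\ell_2$ are the sides $xa,ay$. Equations (\ref{tri}) and (\ref{Wa}) give $sW(a)+4B=t-3B^2-1$. This is where $(3/8)^q$ enters.

The graph 3u is the ring $0,1,\dots,7$ with its four diameters, from which vertex $0$ has been removed. Its legs are at $1$, $4$ and $7$. An insertion at $1$ or $7$ again gives the bridge with a triangle, but now $\ell_1,\ell_2$ are a side and the rung. The weight is $sW(a)+2B-H=t-3B^2+B$.

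An insertion at $4$ gives the graph with lines $xa,xb,cy,dy$ and $ac,ad,bc,bd$, with the insertion in $ac$. In the full graph, the walks beginning $xac$, $xbca$ and $xbda$ give $w(ac)=\frac14+\frac18+\frac18=\frac12$. We fix which of $ad,bc,bd$ conduct and sum over the four lines at the terminals. Ordered by the number of missing terminal lines, the contributions are
\[
\begin{array}{ll}
ad,bc,bd: & s-4s+4s,\\
ad,bc: & -(s-4s+2),\\
ad,bd\ \text{or}\ bc,bd: & -(s-2s-1+2)\ \text{each},\\
bd: & s-2+1 .
\end{array}
\]
In the other three cases $xb$ or $dy$ is a dead end, and the sum cancels. The total is $7s-5=7B+2$. Adding the three insertions gives the last entry of Table~\ref{graphs}.

Summation of the table yields $v=v_1u+v_2u^2+v_3u^3$ with
\begin{align}
v_1={}&-B,\qquad v_2=\frac12+\frac{53}{24}B-\frac14B^2,\nonumber\\
v_3={}&-\frac{13}{48}-\Big(\frac{6311}{864}-\frac{3\zeta}2\Big)B
+\Big(\frac{113}{96}+\frac{9\zeta}2\Big)B^2\nonumber\\
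&-\frac38B^3-\Big(\frac13+2\zeta\Big)t .
\end{align}
Inserting this and (\ref{eta}), (\ref{ustar}) into (\ref{tau}), we obtain
\begin{equation}
\tau(q)=2+\frac{6s-5}{21}\varepsilon+\frac{378s^2-69s-653}{18522}\varepsilon^2+\tau_3\varepsilon^3, \label{taueps}
\end{equation}
up to $O(\varepsilon^4)$, where
\begin{align}
\tau_3={}&\frac{356\zeta}{7203}-\frac{332009}{32672808}
+\Big(\frac{48\zeta}{2401}-\frac{220751}{10890936}\Big)s\nonumber\\
&-\Big(\frac{36\zeta}{343}+\frac{1957}{86436}\Big)s^2+\frac{3s^3}{343}+\frac{8+48\zeta}{1029}\,t .\label{tau3}
\end{align}
The reciprocal of (\ref{taueps}) is Eq.~(\ref{spectr}) with the coefficient (\ref{C3}).

Three published results, none of which was used to fix the weights, test the calculation. Through $\varepsilon^2$ we recover the spectrum of Ref.~\cite{Janssen07} for all $q$. At $q\to\infty$, where $s=t=0$, the first two terms of (\ref{tau3}) are the three-loop coefficient of $1/\nu_p$ \cite{Bonfim81}. At $q=0$, where $s=t=1$, all terms contribute and
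\[
\tau_3=\frac{2(22680\,\zeta-74639)}{4084101},
\]
which is the three-loop coefficient of $d_B$ \cite{Janssen99}. At $q=1$ we obtain the new expansion of the end-to-end exponent,
\begin{align}
\nu_{p_c}={}&\frac12+\frac{\varepsilon}{42}+\frac{677}{42}\Big(\frac{\varepsilon}{42}\Big)^2\nonumber\\
&+\Big(\frac{823775}{1764}-\frac{6570}{7}\zeta\Big)\Big(\frac{\varepsilon}{42}\Big)^3+O(\varepsilon^4).
\end{align}

Simulations use hypercubic lattices, where property (ii) need not hold at short distances. Junctions of four or more long links are irrelevant by power counting, but a junction of three links may have exit probabilities $\frac12\pm\delta$. We therefore give each vertex a random bias $\delta$, distributed symmetrically with variance $m<1/4$.

A walk that enters a full triangle at corner 1 leaves at corner 2 with probability $(\frac12+\delta_1)(\frac12+\delta_2)+(\frac12-\delta_1)(\frac12-\delta_3)$. The resulting bias is $\frac12(\delta_2-\delta_3)+\delta_1(\delta_2+\delta_3)$, with variance $m/2+2m^2$. Each of the three triangles with one side missing keeps the variance $m$. The one-loop vertex factor is thus $m/2+2m^2-3m$ for the coupling $gm$, and $-2$ for $g$. Taking the ratio of these couplings and using $c_{\rm 1a}=-1$, we find at momentum scale $\mu$
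\begin{equation}
\mu\frac{dm}{d\mu}=\frac u2\,m(1-4m).
\end{equation}
Every $m<1/4$ flows to zero at large distances, so (\ref{spectr}) also applies to these lattices. The approach is slow, $m\sim R^{-\omega'}$ with $\omega'=\varepsilon/7+O(\varepsilon^2)$, whereas the usual correction exponent is $\omega=\varepsilon+O(\varepsilon^2)$. In the one-loop term of $\tau(q)$, the bias replaces $s$ by $s[1+2q(q-1)m+\dots]$. This correction should be allowed for in fits of the higher moments.

To obtain numbers, the series has to be resummed. We expand $\tau(q)-\tau(\infty)=\sum_k\Delta_k\varepsilon^k$, take $1/\nu_p$ from Table~\ref{dim}, and use the rational approximant
\begin{equation}
\tau(q)\approx\frac1{\nu_p}+\Delta_1\varepsilon+\Delta_2\varepsilon^2+\frac{\Delta_3\varepsilon^3}{1+b\varepsilon}. \label{pade}
\end{equation}
The exact $d_B$ in two dimensions gives $b=1.99$ at $q=0$. We set $b=2$ for all $q$. This is an assumption, and the entries of Table~\ref{est} are estimates rather than bounds. The row $q=0$ provides a test. In $d=3,4,5$ it agrees with Table~\ref{dim} to within $0.01$. Without the last term of (\ref{pade}) it would be off by $0.29$ in $d=3$ and by $0.11$ in $d=4$.

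\begin{table}[t]
\caption{\label{est} Expansion coefficients, and estimates of $\tau(q)=1/\nu^{(q)}$ from Eq.~(\ref{pade}).}
\begin{tabular}{crrrcccc}
\hline\hline
$q$ & $\Delta_1$ & $\Delta_2$ & $\Delta_3$ & $d{=}2$ & $d{=}3$ & $d{=}4$ & $d{=}5$\\ \hline
0 & $2/7$ & $0.01668$ & $-0.07245$ & 1.645 & 1.869 & 1.983 & 2.015\\
1 & $1/7$ & $0.00324$ & $-0.01028$ & 1.300 & 1.559 & 1.743 & 1.880\\
2 & $1/14$ & $0.00034$ & $0.00076$ & 1.047 & 1.361 & 1.606 & 1.809\\
3 & $1/28$ & $-0.00015$ & $0.00153$ & 0.901 & 1.253 & 1.534 & 1.773\\
\hline\hline
\end{tabular}
\end{table}

Taking the size of the last term as the uncertainty, we get $\nu_{p_c}=0.77(4)$, $0.641(16)$, $0.574(5)$ and $0.532(1)$ in $d=2,3,4,5$. Blavatska and Janke report $0.779(6)$, $0.669(6)$ and $0.591(6)$ in $d=2,3,4$ \cite{Blavatska08}. Our values are lower in $d=3$ and $4$, by about twice the combined uncertainty. In $d=4$ their $\tau(1)$ lies $0.05$ below ours, and their $d_B=1.946(6)$ lies $0.04$ below the later measurement in Table~\ref{dim}. This suggests a common finite-size effect.

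The spectrum of singularities follows by a Legendre transform \cite{Halsey86}. If there are $R^{f(\alpha)}$ bonds of weight $w\sim R^{-\alpha}$, then
\begin{equation}
\alpha=\ln2\;s\,\partial_s\tau+\ln\tfrac83\;t\,\partial_t\tau,\qquad f=\tau+q\alpha .
\end{equation}
Together with (\ref{taueps}), this gives the branch $q\ge0$ of $f(\alpha)$ to order $\varepsilon^3$ at fixed $q$. It starts from $f=1/\nu_p$ at $\alpha=0$ and reaches $f=d_B$ at
\[
\alpha_0=0.1980\,\varepsilon+0.0257\,\varepsilon^2-0.1229\,\varepsilon^3 .
\]
The exponent $\alpha_0$ describes how rarely a typical backbone bond is visited.

To conclude, the kinetic walk on a trivalent graph is reversible and cannot distinguish a three-leg subgraph from a point. These two facts make its moments renormalizable at every order and reduce the three-loop calculation to a few small graphs. The result is the full spectrum $\nu^{(q)}$ to order $\varepsilon^3$, including the end-to-end exponent, together with a slow correction to scaling that future simulations can test.

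\end{document}
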